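# Generic Dirac cones in the Bistritzer–MacDonald model: a short proof without blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Quinn, Tao, Watson and Yang proved that the Bistritzer–MacDonald Hamiltonian of twisted bilayer graphene has a simple Dirac cone for all couplings outside a locally finite family of points and analytic curves. Their proof constructs analytic eigenvectors by blowing up the parameter plane. We give a short, self-contained proof that uses only the sum and the product of the eigenvalues near zero. One Taylor coefficient of the product vanishes exactly when there is no simple Dirac cone, and this coefficient remains analytic where eigenvalues cross.

## 1. The theorem

Let $\omega=e^{2\pi i/3}$, $\Lambda=\mathbb Z+\omega\mathbb Z$, $K=4\pi/3$ and $\langle a,b\rangle=\operatorname{Re}(a\bar b)$. For $\gamma=\gamma_1+\omega\gamma_2\in\Lambda$ put
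$$\chi(\gamma)=e^{i\langle\gamma,K\rangle}=\bar\omega^{\gamma_1+\gamma_2}.$$
Let $U,V:\mathbb C\to\mathbb C$ be bounded measurable functions with the usual symmetries [1, §1], [3]:
$$
\begin{aligned}
U(z+\gamma)&=\chi(\gamma)U(z), & U(\omega z)&=\omega U(z), & \overline{U(\bar z)}&=-U(-z),\\
V(z+\gamma)&=\chi(\gamma)V(z), & V(\omega z)&=V(z), & V(\bar z)&=V(z)=\overline{V(-z)}.
\end{aligned}\tag{1}
$$
This includes all the smooth potentials of [1].

For couplings $p=(\alpha,\lambda)\in\mathbb R^2$ and momentum $k\in\mathbb C$, the Bistritzer–MacDonald Hamiltonian [5] is
$$
H(p,k)=\begin{pmatrix}\lambda C&D^*+\bar k\\ D+k&\lambda C\end{pmatrix},\qquad
D=\begin{pmatrix}2D_{\bar z}&\alpha U(z)\\ \alpha U(-z)&2D_{\bar z}\end{pmatrix},\qquad
C=\begin{pmatrix}0&V\\ \overline V&0\end{pmatrix},
$$
where $D_{\bar z}=-i\partial_{\bar z}$. It acts on the Hilbert space
$$
\mathcal H=\{w\in L^2_{\rm loc}(\mathbb C;\mathbb C^4):\ w(z+\gamma)=\operatorname{diag}(\chi(\gamma),1,\chi(\gamma),1)\,w(z)\ \text{ for all }\gamma\in\Lambda\},
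$$
called $L^2_0$ in [1], with domain $\mathcal H\cap H^1_{\rm loc}$. It is self-adjoint with compact resolvent, being a bounded symmetric perturbation of the free Dirac operator $H(0,0)$. Eigenvalues are always counted with multiplicity.

As in [1, Definition 1.1], there is a **simple Dirac cone** at $p$ if $\dim\ker H(p,0)=2$ and the two eigenvalues $E_-(k)\le E_+(k)$ of $H(p,k)$ near zero satisfy
$$
E_\pm(k)=\pm v|k|+O(|k|^2)\quad\text{as }k\to0,\qquad\text{for some }v>0.
$$
Let $Z\subset\mathbb R^2$ be the set of $p$ at which there is no simple Dirac cone. An *analytic curve* means a connected one-dimensional real-analytic submanifold of $\mathbb R^2$.

**Theorem.**

**(a)** *Every point of $\mathbb R^2$ is the centre of an open disc $B$ carrying a real-analytic function $F\not\equiv0$ such that $Z\cap B=\{F=0\}$.*

**(b)** *The set $Z$ is the union of a locally finite family of points and analytic curves.*

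Part (b) gives the main theorem of Becker, Quinn, Tao, Watson and Yang [1, Theorem 1] in full. Their Theorems 2 and 3, on parameters near chiral magic angles, are separate results and are not treated here.

## 2. Previous work and what is new

Fefferman and Weinstein [7] proved generic existence of Dirac cones for honeycomb Schrödinger operators by analytic continuation in one coupling constant. Berkolaiko and Comech [4] and Drouot and Lyman [6] simplified and extended that work. For the chiral model $\lambda=0$, see Tarnopolsky, Kruchkov and Vishwanath [12] and the appendix by Yang and Tao to [13].

With one parameter, Rellich's theorem provides analytic eigenvectors. With two parameters it fails, and one must rule out that components of the set where the slope $v$ vanishes accumulate at a point where the kernel jumps. To my knowledge, the only previous proof of (b) is that of [1]. In the July 2024 arXiv version, to which all comparisons here refer, it starts from the protected zero modes of [3] and then uses:

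1. a Grushin problem, to express $v$ as a matrix element between zero modes (Proposition 3.1);
2. an analytic choice of this matrix element where the kernel has dimension two (Proposition 3.2);
3. a Fredholm determinant and Łojasiewicz's structure theorem, to control the set where the kernel is larger (Proposition 3.3);
4. the Kurdyka–Paunescu theorem [11], to obtain analytic zero modes after a sequence of blow-ups (Proposition 3.5);
5. the structure theorem again on the blown-up surface, followed by blowing down.

**What is new** is that a single analytic function detects both ways in which a cone can fail: a kernel that is too large and a slope that vanishes. The function is
$$
F(p)=\partial_k\partial_{\bar k}\Big|_{k=0}\ \prod_{\substack{E\in\operatorname{Spec}H(p,k)\\ |E|<\delta}}E .
$$
This gives the exact description (a), and (b) becomes the classical description of an analytic zero set in the plane. The proof needs no Grushin problem, formula for $v$, Fredholm determinant, analytic eigenvectors or blow-up. No result of [1] is used.

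Several ingredients are known, and I include their proofs. Lemma 1 is standard perturbation theory [8]. Lemma 2(ii) is the parity argument of Becker and Zworski [3], which goes back to [2]. Deducing the circular shape of a cone from the rotation invariance of the dispersion relation is an idea from [4]. Hessians of characteristic polynomials were used to detect Dirac points of matrix families in [9].

## 3. Two standard lemmas

**Lemma 1.** *Let $T(x)=T_0+\sum_{j=1}^N x_jT_j$ for $x\in\mathbb R^N$, where $T_0$ is self-adjoint with compact resolvent and $T_1,\dots,T_N$ are bounded and self-adjoint. Suppose $\delta>0$ and $\pm\delta\notin\operatorname{Spec}T(x_0)$. Then, for $x$ near $x_0$, the number of eigenvalues of $T(x)$ in $(-\delta,\delta)$ is constant, and their sum and product are real analytic in $x$.*

*Proof.* By the Neumann series, $(\zeta-T(x))^{-1}$ exists and is analytic in $x$ near $x_0$, uniformly for $|\zeta|=\delta$. Hence the bounded operators
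$$
\Pi(x)=\frac1{2\pi i}\oint_{|\zeta|=\delta}(\zeta-T(x))^{-1}d\zeta,\qquad
T(x)\Pi(x)=\frac1{2\pi i}\oint_{|\zeta|=\delta}\zeta\,(\zeta-T(x))^{-1}d\zeta
$$
are analytic in $x$. The first is the spectral projection for $(-\delta,\delta)$. It is norm continuous, so its rank $m$ is constant.

Let $u_1,\dots,u_m$ be an orthonormal basis of $\operatorname{ran}\Pi(x_0)$. Define analytic matrices by $G_{ij}=(\Pi(x)u_j,u_i)$ and $M_{ij}=(T(x)\Pi(x)u_j,u_i)$. Since $G(x_0)=I$, the vectors $\Pi(x)u_j$ form a basis of $\operatorname{ran}\Pi(x)$ for $x$ near $x_0$. In this basis $T(x)$ has matrix $G^{-1}M$. Take its trace and determinant. ∎

At $p=0$ the spectrum is explicit. Since $2D_{\bar z}e^{i\langle z,\xi\rangle}=\xi e^{i\langle z,\xi\rangle}$, the eigenvalues of $H(0,k)$ are
$$
\pm|\xi+k|,\qquad \xi\in\Lambda^*\cup(K+\Lambda^*),
$$
where $\Lambda^*=\{\xi:\langle\xi,\Lambda\rangle\subset2\pi\mathbb Z\}$. We have $K\notin\Lambda^*$ because $\chi\not\equiv1$. So $\ker H(0,0)$ is spanned by the constant vectors $e_2,e_4$, and $E_\pm(k)=\pm|k|$ for small $k$. In particular,
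$$0\notin Z.\tag{2}$$

**Lemma 2.** *For every $p\in\mathbb R^2$:*

*(i) $H(p,k)$ and $H(p,\omega k)$ are unitarily equivalent for all $k$;*

*(ii) $\dim\ker H(p,0)\ge2$.*

*Proof.* Define
$$
Rw(z)=\operatorname{diag}(1,1,\bar\omega,\bar\omega)\,w(\omega z),\qquad
Jw(z)=\operatorname{diag}(1,-1,-1,1)\,\overline{w(-\bar z)}.
$$
Since $\chi(\omega\gamma)=\chi(\bar\gamma)=\chi(\gamma)$, both maps preserve $\mathcal H$ and the domain. The map $R$ is unitary and $J$ is antiunitary.

(i) By (1), conjugation by $f\mapsto f(\omega\,\cdot)$ sends $D$ to $\omega D$ and fixes $C$. Therefore $RH(p,\omega k)R^{-1}=H(p,k)$.

(ii) The map $f\mapsto\overline{f(-\bar z)}$ commutes with $D_{\bar z}$. Also, (1) gives $\overline{U(-\bar z)}=-U(z)$ and $\overline{V(-\bar z)}=V(z)$. So the map $u\mapsto\operatorname{diag}(1,-1)\overline{u(-\bar z)}$ commutes with $D$ and $D^*$ and anticommutes with $C$. Hence
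$$JH(p,0)=-H(p,0)J.$$
The definitions give $RJ=JR^{-1}$. As $J$ is antilinear, it preserves each eigenspace $\mathcal H_\mu=\ker(R-\mu)$. These spaces also reduce $H(p,0)$, which commutes with $R$.

On $\mathcal H_\mu$, the nonzero eigenvalues of $H(p,0)$ therefore come in pairs $\pm E$. So the dimension of the kernel in $\mathcal H_\mu$ has the same parity as the number of eigenvalues there in any interval $(-\delta,\delta)$. By Lemma 1 this parity is locally constant in $p$, hence constant. At $p=0$ the kernel in $\mathcal H_1$ is $\mathbb Ce_2$, and the kernel in $\mathcal H_{\bar\omega}$ is $\mathbb Ce_4$. Both kernels thus have odd dimension for every $p$. ∎

## 4. Proof of (a)

We use one observation about Taylor series. If $f$ is real analytic near $0\in\mathbb C$, with $f(0)=0$ and $f(\omega k)=f(k)$, then
$$
f(k)=\partial_k\partial_{\bar k}f(0)\,|k|^2+O(|k|^3).\tag{3}
$$
Indeed, a monomial $k^a\bar k^b$ can occur only if $a\equiv b \pmod 3$.

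**Step 1: the function $F$.** Fix $p_0\in\mathbb R^2$ and $\delta>0$ with $\pm\delta\notin\operatorname{Spec}H(p_0,0)$. Let $d(p,k)$ be the product of the eigenvalues of $H(p,k)$ in $(-\delta,\delta)$. Apply Lemma 1 with $x=(\alpha,\lambda,\operatorname{Re}k,\operatorname{Im}k)$. For $p$ in a disc $B$ centred at $p_0$ and for small $k$, the product has a fixed number of factors and is real analytic in $(p,k)$.

By Lemma 2, $d(p,0)=0$ and $d(p,\omega k)=d(p,k)$. So (3) gives
$$
d(p,k)=F(p)|k|^2+O(|k|^3),\qquad F(p):=\partial_k\partial_{\bar k}d(p,0).
$$
The function $F:B\to\mathbb R$ is real analytic.

**Step 2: $Z\cap B=\{F=0\}$.** Fix $p\in B$. All constants in this step may depend on $p$. Put $n=\dim\ker H(p,0)\ge2$, and choose $0<\delta'<\delta$ so that $0$ is the only eigenvalue of $H(p,0)$ in $[-\delta',\delta']$.

By Lemma 1, for small $k$ the operator $H(p,k)$ has exactly $n$ eigenvalues in $(-\delta',\delta')$, and their sum $s(k)$ and product $q(k)$ are real analytic. Both vanish at $k=0$, and both are invariant under $k\mapsto\omega k$ by Lemma 2(i). By (3), for some real $c$,
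$$
s(k)=O(|k|^2),\qquad q(k)=-c|k|^2+O(|k|^3).
$$
The remaining factors of $d(p,k)$ have modulus between $\delta'$ and $\delta$. Hence $F(p)\neq0$ if and only if $c\neq0$. It remains to show that $c\ne0$ if and only if $p\notin Z$.

*Suppose $n\ge3$.* Then $p\in Z$ by definition. Since $\|H(p,k)-H(p,0)\|=|k|$, each of the $n$ eigenvalues has modulus at most $|k|$ for small $k$. Thus $|q(k)|\le|k|^n$, and $c=0$.

*Suppose $n=2$.* Then
$$
(E_+-E_-)^2=s^2-4q=4c|k|^2+O(|k|^3).
$$
If $c\neq0$, this forces $c>0$, and
$$
E_\pm=\tfrac12\Big(s\pm\sqrt{s^2-4q}\Big)=\pm\sqrt c\,|k|+O(|k|^2).
$$
This is a simple Dirac cone. Conversely, a simple Dirac cone of slope $v$ gives $q=E_+E_-=-v^2|k|^2+O(|k|^3)$, so $c=v^2\neq0$.

**Step 3: $F\not\equiv0$.** It suffices to show that the interior $Z^\circ$ of $Z$ is empty. Let $p_0$ lie in the closure of $Z^\circ$, and take $B$ and $F$ as above. Then $F$ vanishes on the nonempty open set $B\cap Z^\circ$, hence on all of $B$ by analyticity. By Step 2, $B\subset Z$, so $p_0\in Z^\circ$.

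Thus $Z^\circ$ is both open and closed in $\mathbb R^2$. It omits the origin by (2), so it is empty. ∎

## 5. Proof of (b)

Part (b) follows from (a) by the classical structure theorem for real-analytic zero sets [10, Chapter 6], which is also used in [1]. For completeness, here is the usual argument in the plane.

Let $p_0\in Z$. Choose affine coordinates $(x,y)$ centred at $p_0$ such that $F(0,y)\not\equiv0$. The Weierstrass preparation theorem [10, §6.1] says that near $p_0$ the function $F$ is a nonvanishing analytic function times a monic polynomial $P(x,y)$ in $y$. The coefficients of $P$ are real analytic in $x$, and $P(0,y)$ is a power of $y$.

Discard repeated irreducible factors of $P$ in the unique factorisation domain $\mathbb R\{x\}[y]$. This does not change the zero set. The discriminant of $P$ is now an analytic function of $x$ that is not identically zero, so it has no zeros for $0<|x|<\varepsilon$.

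For such $x$, the complex roots of $P(x,\cdot)$ are simple and depend analytically on $x$. They tend to $0$ as $x\to0$. No root can enter or leave the real axis, since it would have to meet its conjugate. So in a small rectangle around $p_0$, the set $Z$ consists of $p_0$ and finitely many disjoint analytic graphs over $(-\varepsilon,0)$ or $(0,\varepsilon)$.

Let $Z_0$ be the set of points of $Z$ near which $Z$ is not a one-dimensional analytic submanifold. Each rectangle above contains at most one point of $Z_0$ and meets only finitely many components of $Z\setminus Z_0$. Moreover, $Z$ is closed by (a). The points of $Z_0$ and the components of $Z\setminus Z_0$ therefore form the required locally finite family. ∎

## 6. Remarks

**Why no blow-up is needed.** Where the kernel has dimension two, Step 2 gives, with $v(p)=\sqrt c$,
$$
F(p)=-v(p)^2\prod_{\substack{E\in\operatorname{Spec}H(p,0)\\ 0<|E|<\delta}}E .
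$$
The slope alone could be singular at parameters where another eigenvalue reaches zero. Multiplying $v^2$ by those other eigenvalues removes any such singularity, and makes the result vanish at those parameters.

**A fixed tunnelling ratio.** Changing the twist angle moves $p$ along a line $L$ through the origin. For every such line, $Z\cap L$ has no accumulation point. Indeed, the set of accumulation points is closed. It is open in $L$ by (a) and the one-variable identity theorem. It omits the origin by (2), since $Z$ is closed, so it is empty.

**More parameters.** The proof of (a) never uses that there are only two couplings. Replace $\alpha U$ and $\lambda V$ by finite real linear combinations $\sum_j\alpha_jU_j$ and $\sum_j\lambda_jV_j$ of potentials satisfying (1). The same proof shows that the exceptional set is a proper real-analytic subset of the parameter space.
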